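# Pfister numbers and effective forms of Milnor's conjectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the complexity of the relations that make a cohomological invariant of a quadratic form vanish. In characteristic two, a form of dimension $2m$ in any power of the fundamental ideal is a sum of at most $2^{m-1}$ scaled Pfister forms of the corresponding fold, and every cohomology class has an explicit generic splitting variety. In other characteristics we use motivic Milnor operations to prove such results for multiples of a Pfister form and for products of a symbol with a Brauer class. These hold in every degree, up to extensions of odd degree.

**Contents.** 1. Introduction. 2. Differential forms. 3. Quadratic forms in characteristic two. 4. Divided differences. 5. Families of symbols. 6. Milnor operations and zero-cycles. 7. Annihilators of symbols. A. Motivic cohomology.

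## 1. Introduction

Let $F$ be a field, at first of characteristic different from $2$, and let $I^n(F)$ be the powers of the fundamental ideal of its Witt ring. Milnor's conjectures [Mi] predict isomorphisms
$$K^M_n(F)/2\;\cong\; I^n(F)/I^{n+1}(F)\xrightarrow{\;e_n\;}H^n(F)=H^n(F;\mathbb Z/2).$$
They were proved by Voevodsky [V1] and Orlov–Vishik–Voevodsky [OVV]. Röndigs and Østvær [RØ] obtain the complete set of invariants $e_n$ from the slice spectral sequence for Witt-theory. In characteristic two, Kato [Ka] proved that
$$e_n\colon I_q^n(F)/I_q^{n+1}(F)\xrightarrow{\;\cong\;}H^n(F)=\Omega^{n-1}_F/(\wp\Omega^{n-1}_F+d\Omega^{n-2}_F),$$
where $I_q^n(F)$ is generated by the scalar multiples of $n$-fold quadratic Pfister forms.

Thus a form $q$ whose invariants below degree $n$ vanish is Witt equivalent to a sum of scaled $n$-fold Pfister forms. The least number of summands is the *Pfister number* $\mathrm{Pf}_n(q)$. The theorems above leave two questions open.

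1. Is $\mathrm{Pf}_n(q)$ bounded in terms of $\dim q$, independently of the field?
2. Does every $u\in H^n(F)$ have a *generic splitting variety*, that is, a variety $X$ with $X(E)\neq\emptyset$ exactly for the extensions $E/F$ that kill $u$?

If rational points are replaced by closed points of odd degree, $X$ is called *$2$-generic*.

For $n\le3$ and characteristic different from $2$ the first question has a positive answer, and Brosnan, Reichstein and Vistoli [BRV] show that $\mathrm{Pf}_3$ grows at least exponentially. Krashen [Kr] bounds Pfister numbers over a fixed field of finite $u$-invariant containing $\sqrt{-1}$. The second question is answered for symbols by Pfister quadrics and in degree two by Severi–Brauer varieties. For a general class, Demarche and Florence [DF] construct a countable family of varieties in place of a single one.

We answer both questions completely in characteristic two.

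**Theorem 1.1.** *Let $\operatorname{char}F=2$ and let $q\in I^n_q(F)$ have dimension $2m>0$. Then*
$$\mathrm{Pf}_n(q)\le\sum_{j\ge n-1}\binom{m-1}{j}\le 2^{m-1},$$
*and $e_n(q)$ is a sum of at most $\binom{m-1}{n-1}$ symbols.*

**Theorem 1.2.** *Let $\operatorname{char}F=2$ and $n\ge2$. Every class in $H^n(F)$ has a generic splitting variety which is a smooth affine intersection of quadrics and is geometrically an affine space.*

In other characteristics, the annihilator of a symbol is generated in degree one [OVV]. This statement gives no bound on the number of generators needed for a given element. In degree two we obtain a bound which does not even depend on the degree of the symbol.

**Theorem 1.3.** *Let $\operatorname{char}F\ne2$. Let $\pi\in H^*(F)$ be a symbol of positive degree, and let $\gamma\in H^2(F)$ be a sum of $N\geq 1$ symbols with $\pi\gamma=0$. Over some extension of odd degree, $\gamma$ is a sum of at most $2^{N+1}-N-2$ symbols, each annihilated by $\pi$.*

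**Theorem 1.4.** *Let $\operatorname{char}F\ne2$.*

1. *Every product of a symbol with a class in $H^2(F)$ has a smooth $2$-generic splitting variety.*
2. *Let $\pi$ be an $s$-fold Pfister form and suppose $\pi\otimes q\in I^{s+3}(F)$. Over some extension of odd degree, $\mathrm{Pf}_{s+3}(\pi\otimes q)$ is bounded in terms of $\dim q$ and $\operatorname{char}F$ alone.*

We do not settle the two questions for arbitrary forms and classes in characteristic different from $2$, and we do not remove the extensions of odd degree.

Theorems 1.1 and 1.2 rest on Kato's lemma on logarithmic forms. For Theorem 1.3 we build a variety of presentations of $\gamma$ and produce a zero-cycle of odd degree on it. The variety is modelled on Bott–Samelson varieties and on the varieties in Rost's chain lemma [HW]. The cycle comes from the Milnor operations, applied in the manner of [V1] and [OVV]. We compute its degree with the generalized invariants of Kac and Peterson [KP] for the group $\mathrm{Sp}_{2N}(\mathbb F_2)$.

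The following notation is used away from characteristic two.

| | |
|---|---|
| $H^i(U)$, $H^{i,j}(U)$ | étale and motivic cohomology with $\mathbb Z/2$-coefficients |
| $\mathrm{Ch}^j(U)$ | Chow groups modulo $2$ |
| $\mathcal L_z$ | the line bundle with quadratic form defined by $z\in H^1(U)$ |
| $c(z)$ | the class $c_1(\mathcal L_z)\in\mathrm{Ch}^1(U)$; it is additive in $z$ and zero on constants |
| $\rho$ | the class of $-1$ |

We denote a unit and its class in $H^1$ by the same letter.

## 2. Differential forms

In this section and the next, $\operatorname{char}F=2$. Given $b_1,\dots,b_r\in F^\times$, put $b^\theta=\prod b_i^{\theta_i}$ for $\theta\in\mathbb F_2^r$. Let $\Lambda^j_r=\Lambda^j(\mathbb F_2^r)$, with its standard basis $\epsilon_S$, $|S|=j$. Sending $\epsilon_i$ to $db_i/b_i$ defines maps
$$F\otimes\Lambda^j_r\longrightarrow\Omega^j_F\longrightarrow H^{j+1}(F).\tag{2.1}$$
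We have $\wp(x\otimes\lambda)=(x^2+x)\otimes\lambda$ modulo exact forms, and $d(b^\theta z^2\otimes\mu)=b^\theta z^2\otimes\theta\wedge\mu$. Hence (2.1) kills the subgroup $R^j(F)$ generated by the elements
$$(x^2+x)\otimes\lambda,\qquad b^\theta z^2\otimes\theta\wedge\mu\qquad(x,z\in F,\ \lambda\in\Lambda_r^j,\ \mu\in\Lambda_r^{j-1}).\tag{2.2}$$

Suppose $b_1,\dots,b_t$ is a $2$-basis of $F$. Then
$$\Omega^j_F=\bigoplus_\theta b^\theta F^2\otimes\Lambda^j_t,\qquad d\Omega^{j-1}_F=\bigoplus_\theta b^\theta F^2\otimes(\theta\wedge\Lambda_t^{j-1}).\tag{2.3}$$
Order the $j$-element subsets of $\{1,\dots,t\}$ lexicographically. Let $\Lambda_{<S}$ be the span of the $\epsilon_{S'}$ with $S'<S$, and put $\Omega_{<S}=F\otimes\Lambda_{<S}$. We use the following result from [Ka]; see also [AB].

**Lemma 2.1 (Kato).** *If $(a^2+a)\otimes\epsilon_S\in\Omega_{<S}+d\Omega_F^{j-1}$, there are $x_1,\dots,x_j\in F^\times$ with*
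$$a\otimes\epsilon_S\equiv \frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_j}{x_j}\pmod{\Omega_{<S}}.$$

The next proposition says that relations among forms in $b_1,\dots,b_r$ never require further differentials.

**Proposition 2.2.** *For arbitrary $b_1,\dots,b_r\in F^\times$, the kernel of (2.1) is $R^j(F)$.*

*Proof.* The case $j=0$ is trivial. Let $j\geq1$ and let $\omega$ be in the kernel.

Assume first that the $b_i$ are $2$-independent. We may replace $F$ by a finitely generated subfield and extend the $b_i$ to a $2$-basis $b_1,\dots,b_t$. Choose $\eta=\sum a_S\otimes\epsilon_S$ with $\omega\equiv\wp\eta$ modulo exact forms. Suppose $\eta\notin F\otimes\Lambda^j_r$, and let $S$ be the largest set with $a_S\ne0$ and $S\not\subset\{1,\dots,r\}$. Then
$$(a_S^2+a_S)\otimes\epsilon_S\in\Omega_{<S}+F\otimes\Lambda^j_r+d\Omega_F^{j-1}.$$
Let $\theta$ be such that $a_S^2+a_S$ has a nonzero component in $b^\theta F^2$. By (2.3),
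$$\epsilon_S\in\Lambda_{<S}+\Lambda^j_r+\theta\wedge\Lambda^{j-1}_t.\tag{2.4}$$
In particular $\theta\neq0$. Let $i$ be the largest index occurring in $\theta$. Consider the algebra endomorphism of $\Lambda_t^*$ which sends $\epsilon_i$ to $\epsilon_i+\theta$ and fixes the other generators. It kills $\theta$ and preserves $\Lambda_{<S}$ and $\Lambda^j_r$. If $i\notin S$ it also fixes $\epsilon_S$, contradicting (2.4). So $i\in S$, and therefore $\epsilon_S\in\Lambda_{<S}+\theta\wedge\Lambda_t^{j-1}$.

This holds for every such $\theta$, so Lemma 2.1 applies to $a_S\otimes\epsilon_S$. Logarithmic forms are killed by $\wp$ modulo exact forms. Subtracting one from $\eta$ therefore lowers $S$. After finitely many steps $\eta\in F\otimes\Lambda^j_r$.

Now $\omega-\wp\eta$ is exact and lies in $F\otimes\Lambda^j_r$. Its $\theta$-component vanishes for $\theta\notin\mathbb F_2^r$, since multiplication by such a $\theta$ is injective on $\Lambda_r^*$. For $\theta\in\mathbb F_2^r$ we have $\Lambda^j_r\cap(\theta\wedge\Lambda_t^{j-1})=\theta\wedge\Lambda_r^{j-1}$. Hence $\omega\in R^j(F)$.

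In general, suppose $\sum_\theta c_\theta=0$ with $c_\theta\in b^\theta F^2$. Then $c_\theta^2=\sum_{\theta'\ne\theta}c_\theta c_{\theta'}$. For $x\in F$ we get, modulo $R^j(F)$,
$$\sum_\theta xc_\theta\otimes\theta\wedge\mu\equiv\sum_\theta x^2c_\theta^2\otimes\theta\wedge\mu=\sum_{\{\theta,\theta'\}}x^2c_\theta c_{\theta'}\otimes(\theta+\theta')\wedge\mu\equiv0.\tag{2.5}$$
Reorder so that $b_1,\dots,b_s$ is a maximal $2$-independent subset. Each $b_i$ with $i>s$ lies in $F^2(b_1,\dots,b_s)$. By (2.5) we can eliminate $\epsilon_i$ from $\omega$ modulo $R^j(F)$. This reduces the claim to the first case. ∎

*Proof of Theorem 1.2.* Put $j=n-1$. The given class $u$ is the image of some $\sum a_S\otimes\epsilon_S$ under (2.1). Define $X$ by the equations
$$a_S=x_S^2+x_S+\sum_{\theta,J}(\theta\wedge\epsilon_J)_S\,b^\theta z_{\theta,J}^2\qquad(|S|=j).$$
Here $|J|=j-1$, and the subscript $S$ denotes the coefficient of $\epsilon_S$. The elements (2.2) are additive in $x$ and $z$. So Proposition 2.2, applied over an extension $E$, shows that $X(E)\ne\emptyset$ if and only if $u_E=0$.

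Over an algebraic closure the last sum is the square of a linear form $\ell_S(z)$. These forms are linearly independent, because for $i\in S$ the variable $z_{\epsilon_i,S\smallsetminus i}$ occurs only in $\ell_S$. Replacing $x_S$ by $x_S+\ell_S$ turns the equations into $\ell_S=a_S+x_S^2+x_S$. These define an affine space. ∎

## 3. Quadratic forms in characteristic two

Write $[1,a]$ for the form $X^2+XY+aY^2$. Its Witt class is additive in $a$, and it vanishes for $a=x^2+x$.

*Proof of Theorem 1.1.* Put $r=m-1$. After scaling,
$$q\cong[1,a_0]\perp b_1[1,a_1]\perp\dots\perp b_r[1,a_r].$$
Let $A$ be the group algebra of $\mathbb F_2^r$ over $\mathbb F_2$, with generators $g_i$, basis $g^\theta$ and augmentation ideal $\mathfrak a$. Then $\mathfrak a^j/\mathfrak a^{j+1}=\Lambda_r^j$, and $1+g^\theta$ has class $\theta$. Define
$$\Phi\colon F\otimes A\to I_q^1(F),\qquad a\otimes g^\theta\mapsto b^\theta[1,a].$$
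It maps $F\otimes\mathfrak a^j$ into $I_q^{j+1}(F)$, and $e_{j+1}\Phi$ induces (2.1).

We claim that
$$\Phi(F\otimes\mathfrak a^j)\cap I_q^{j+2}(F)=\Phi(F\otimes\mathfrak a^{j+1}).$$
By Proposition 2.2 it suffices to lift each element (2.2) to an element of $F\otimes\mathfrak a^j$ killed by $\Phi$. Choose lifts $\tilde\lambda\in\mathfrak a^j$ and $\tilde\mu\in\mathfrak a^{j-1}$. The element $(x^2+x)\otimes\tilde\lambda$ is killed. So is $b^\theta z^2\otimes(1+g^\theta)\tilde\mu$, since the Pfister form $\langle1,b^\theta\rangle\otimes[1,b^\theta z^2]$ is isotropic. This proves the claim.

By induction, $q\in\Phi(F\otimes\mathfrak a^{n-1})$. Thus $e_n(q)$ comes from $F\otimes\Lambda_r^{n-1}$, which gives the bound on symbols.

For $T\subset\{1,\dots,r\}$ with $|T|\ge n-1$, let $S\subset T$ consist of its first $n-1$ elements. The products
$$\prod_{i\in S}(1+g_i)\prod_{i\in T\smallsetminus S}g_i$$
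form a basis of $\mathfrak a^{n-1}$. For each such basis element $g$, the form $\Phi(a\otimes g)$ is a scaled $n$-fold Pfister form. Counting the sets $T$ finishes the proof. ∎

## 4. Divided differences

Let $R=\mathbb F_2[X_1,Y_1,\dots,X_N,Y_N]$, with irrelevant ideal $\mathfrak m$. Give its space $V$ of linear forms the standard symplectic form, with $\langle X_l,Y_l\rangle=1$. For $0\ne w\in V$, extend the transvection $T_wv=v+\langle v,w\rangle w$ to $R$ and put $\partial_wf=(f+T_wf)/w$. Then
$$\partial_w(fg)=\partial_wf\cdot g+T_wf\cdot\partial_wg.\tag{4.1}$$

Let $\mathfrak k$ be spanned by the homogeneous $f$ which are killed by every word of length $\deg f$ in the $\partial_w$. By (4.1) it is a proper ideal, stable under all $\partial_w$ and $T_w$. It contains the $\mathrm{Sp}(V)$-invariants of positive degree, so it has finite colength. This is the ideal of generalized invariants of [KP]. We recall the proof of its main property.

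**Lemma 4.1 (Kac–Peterson).** *The ideal $\mathfrak k$ is generated by a homogeneous regular sequence of length $2N$.*

*Proof.* Let $f_1,f_2,\dots$ be minimal homogeneous generators, ordered by degree. Then $\partial_wf_i\in(f_1,\dots,f_{i-1})$.

Suppose $\sum_{i\le j}c_if_i\in\mathfrak k^2$ is a homogeneous relation with $c_j\notin\mathfrak k$. Apply a word sending $c_j$ to $1$. By (4.1) we obtain $f_j\in(f_1,\dots,f_{j-1})+\mathfrak k^2$, contradicting minimality. So $\mathfrak k/\mathfrak k^2$ is free over $R/\mathfrak k$. An ideal of finite projective dimension with this property is generated by a regular sequence, by the theorem of Ferrand and Vasconcelos [Ma, Theorem 19.9]. ∎

For $1\le k\le N$ consider the invariants
$$\xi_k=\sum_l\bigl(X_l^{2^k}Y_l+X_lY_l^{2^k}\bigr),\qquad\mathfrak x=(\xi_1,\dots,\xi_N).$$
The next lemma is the symplectic version of a result of Quillen [Q].

**Lemma 4.2.** *The $\xi_k$ form a regular sequence, and $\mathfrak x$ is the radical ideal of the union of the $\mathbb F_2$-rational Lagrangian subspaces of $\operatorname{Spec}R$.*

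*Proof.* We have $\xi_k(v)=\langle v,\mathrm{Fr}^kv\rangle$, where $\mathrm{Fr}$ is the Frobenius map. If all $\xi_k$ vanish at a geometric point $v$, then $v,\mathrm{Fr}\,v,\dots,\mathrm{Fr}^Nv$ span an isotropic subspace. This subspace has dimension at most $N$, so it is Frobenius stable and hence rational.

Thus the zero set is the stated union, and the sequence is regular. There are $\prod_k(2^k+1)$ rational Lagrangians, and this number equals $\prod_k\deg\xi_k$. By Bézout's theorem the complete intersection is generically reduced, hence reduced. ∎

Put
$$g_k(X,Y)=\frac{X^{2^k}Y+XY^{2^k}}{X^2Y+XY^2},\qquad\Gamma=\det\bigl(g_k(X_l,Y_l)\bigr)_{1\le k,l\le N}.$$
The $g_k$ are polynomials, and $\Gamma$ is homogeneous of degree $d=2^{N+1}-2N-2$.

**Proposition 4.3.** *There are $w_1,\dots,w_d\in V$ with $\partial_{w_1}\cdots\partial_{w_d}\Gamma=1$.*

*Proof.* We must show that $\Gamma\notin\mathfrak k$.

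Suppose $f\notin\mathfrak x$ is homogeneous of positive degree and $\partial_wf\in\mathfrak x$ for all $w$. Transvections generate $\mathrm{Sp}(V)$, so $f$ is invariant modulo $\mathfrak x$. By Lemma 4.2, its restriction to any rational Lagrangian $\Lambda$ is nonzero, is invariant under $\mathrm{GL}_N(\mathbb F_2)$, and determines $f$ modulo $\mathfrak x$.

If $w$ vanishes on $\Lambda$, then $(\partial_wf)|_\Lambda$ is the derivative of $f|_\Lambda$ along the vector $\langle-,w\rangle$. These vectors span $\Lambda$, so $f|_\Lambda$ is a square. By Dickson's theorem, the least positive degree of a $\mathrm{GL}_N(\mathbb F_2)$-invariant is $2^{N-1}$, and there is only one nonzero invariant in that degree.

Induction on the degree now shows that $\mathfrak k$ and $\mathfrak x$ agree below degree $2^N$. It also shows that $(\mathfrak k/\mathfrak x)_{2^N}$ is either zero or spanned by a single nonzerodivisor $f$ of $R/\mathfrak x$.

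We have $\deg\xi_k\le2^N+1$. If $\xi_k$ were in $\mathfrak m\mathfrak k$, it would be congruent modulo $\mathfrak m\mathfrak x$ to $0$ or to $\ell f$ with $\ell$ linear. In the second case $\ell f\in\mathfrak x$ forces $\ell=0$. Either way $\xi_k\in\mathfrak m\mathfrak x$, which is impossible for a regular sequence. The $\xi_k$ have distinct degrees, so they extend to a minimal generating set of $\mathfrak k$. By Lemma 4.1,
$$\mathfrak k=(\xi_1,\dots,\xi_N,f_1,\dots,f_N)\subset\mathfrak k'=(Y_1,\dots,Y_N,f_1,\dots,f_N).$$

Both sequences are regular. Since $\xi_k=\sum_l(X_l^2+X_lY_l)\,g_k(X_l,Y_l)\,Y_l$, the transition matrix has determinant $\Delta=\Gamma\prod_l(X_l^2+X_lY_l)$. For nested regular sequences one has $(\mathfrak k:\Delta)=\mathfrak k'$ [BH, §2.3]. Hence $\Delta\notin\mathfrak k$, and so $\Gamma\notin\mathfrak k$. ∎

We also need a version of $g_k$ in $n=e+2$ variables, where $e\geq0$. Put
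$$I_k=\{0,1,\dots,e,\,e+k\},\qquad M_k(Z_1,\dots,Z_n)=\det\bigl(Z_j^{2^i}\bigr)_{i\in I_k,\ 1\le j\le n}.$$
The Moore determinant $M_1$ is the product of all nonzero linear forms in the $Z_j$.

**Lemma 4.4.** *The quotient $G_k=M_k/M_1$ is a $\mathrm{GL}_n(\mathbb F_2)$-invariant polynomial, and $G_k(X,Y,0,\dots,0)=g_k(X,Y)^{2^e}$.*

*Proof.* The polynomial $M_k$ is invariant and divisible by $Z_1$, so it is divisible by $M_1$. For $e>0$, the coefficient of the linear term in $Z_n$ of $M_k$ is the square of the polynomial $M_k$ for $e-1$. The formula follows by induction on $e$. ∎

## 5. Families of symbols

From now on all fields have characteristic different from $2$.

### 5.1. Degrees on open varieties

Call a variety $U$ over a field $L$ *odd-complete* if every rational map from a regular proper $L$-curve to $U$ is defined at all closed points of odd degree.

**Lemma 5.1.** *Let $U$ be odd-complete.*

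1. *The degree of zero-cycles induces a map $\deg\colon\mathrm{Ch}_0(U)\to\mathbb Z/2$.*
2. *Let $f\colon P\to U$ be proper, and let $U'\subset P$ be an open subset containing all closed points of odd degree. Then $U'$ is odd-complete, and $\deg(\zeta|_{U'})=\deg f_*\zeta$ for $\zeta\in\mathrm{Ch}_0(P)$.*

*Proof.* The normalization of a closed integral curve in $U$ differs from its regular proper model only by points of even degree. So its principal divisors have even degree, which gives (1). Part (2) follows from the valuative criterion of properness and the fact that all closed points of $P\smallsetminus U'$ have even degree. ∎

Let $U$ be smooth and let $u_1,\dots,u_m\in H^1(U)$. The bundle $\mathcal E=\bigotimes_i(\mathcal O\oplus\mathcal L_{u_i})$ carries the Pfister form $\langle\!\langle u_1,\dots,u_m\rangle\!\rangle$. Let $U[u_1,\dots,u_m]$ be the complement of its quadric in the bundle of lines $f\colon\mathbb P(\mathcal E)\to U$.

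On this complement, the tautological line bundle with its quadratic form defines a class $\nu\in H^1$. At each point $\nu$ is a value of the Pfister form, so
$$\nu u_1\cdots u_m=0\quad\text{in the cohomology of every residue field.}\tag{5.1}$$
The class $h=c(\nu)$ is the restriction of the hyperplane class. On $\mathbb P(\mathcal E)$ we have
$$\prod_{\theta\in\mathbb F_2^m}\Bigl(h+\sum_i\theta_ic(u_i)\Bigr)=0,\qquad f_*h^{2^m-1}=1,\qquad f_*h^i=0\ \ (i<2^m-1).\tag{5.2}$$

Suppose $U$ is odd-complete and $u_1\cdots u_m$ is nonzero at each closed point of odd degree. By Springer's theorem the quadric has no points of odd degree, so Lemma 5.1(2) applies to $U[u_1,\dots,u_m]$.

### 5.2. The variety of presentations

Fix a field $K$ and elements $a,b_1,\dots,b_e,x_1,y_1,\dots,x_N,y_N\in K^\times$. Put
$$\beta=b_1\cdots b_e\in H^e(K),\qquad\gamma=\sum_lx_ly_l\in H^2(K),\qquad n=e+2.$$
Until the end of §6 we assume given an extension $L/K$ with the following property.

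> **(G)** The elements $a$ and $-1$ are squares in $L$. Over no odd degree extension of $L$ is $\beta\gamma$ the product of $\beta$ with a sum of $N-1$ symbols.

**Proposition 5.2.** *There are a smooth geometrically integral $K$-variety $U$, classes $z_{li}\in H^1(U)$ for $1\le l\le N$ and $1\le i\le n$, and a class $\kappa\in\mathrm{Ch}^*(U)$ with the following properties.*

1. *Over each residue field of $U$ there are symbols $\gamma_l$ and $\gamma'_j$ of degree two with*
$$\gamma=\sum_{l=1}^N\gamma_l+\sum_{j=1}^d\gamma'_j,\qquad\beta\gamma_l=z_{l1}\cdots z_{ln},\qquad\beta\gamma_j'=0.$$
2. *The variety $U_L$ is odd-complete, and each product $z_{l1}\cdots z_{ln}$ is nonzero at all its closed points of odd degree.*
3. *Let $m_{kl}$ be the value of the polynomial $M_k/Z_1$ at $(c(z_{l1}),\dots,c(z_{ln}))$. Then $\kappa\det(m_{kl})$ is a zero-cycle class of odd degree on $U_L$.*

*Proof.* We build $U$ in two stages.

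*First stage.* Choose $w_1,\dots,w_d$ as in Proposition 4.3. We construct varieties $U_j$ with linear maps $\phi_j\colon V\to H^1(U_j)$. Start with $U_0=\operatorname{Spec}K$, $\phi_0(X_l)=x_l$ and $\phi_0(Y_l)=y_l$. Write $w_j=\sum_l(p_lX_l+q_lY_l)$ and set
$$u_j=\phi_{j-1}(w_j)+\Bigl(\sum_lp_lq_l\Bigr)\rho,\qquad U_j=U_{j-1}[b_1,\dots,b_e,u_j],$$
$$\phi_j(v)=\phi_{j-1}(v)+\langle v,w_j\rangle\nu_j,$$
where $\nu_j$ is the tautological class on $U_j$. Over a field, $\nu_j^2=\rho\nu_j$. Hence over each residue field
$$\sum_l\phi_j(X_l)\phi_j(Y_l)=\sum_l\phi_{j-1}(X_l)\phi_{j-1}(Y_l)+\nu_ju_j.$$
By (5.1), $\beta\nu_ju_j=0$. We take $\gamma_j'=\nu_ju_j$ and $\gamma_l=\phi_d(X_l)\phi_d(Y_l)$.

Over an extension of $L$ the cup product is alternating. So the sum $\sum_l\phi_{j-1}(X_l)\phi_{j-1}(Y_l)$ can be computed in any symplectic basis of $V$, in particular in one containing $w_j$. If $\beta u_j$ vanished at a point of odd degree of $(U_{j-1})_L$, this would contradict (G). By induction, each $(U_j)_L$ is odd-complete. Condition (G) also shows that no $\beta\gamma_l$ vanishes at a point of odd degree of $(U_d)_L$.

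For $g\in R$, let $g_{(j)}\in\mathrm{Ch}^*(U_j)$ be obtained by substituting $c(\phi_j(v))$ for each $v\in V$. Put $h=c(\nu_j)$. As polynomials in $h$,
$$g_{(j)}\equiv g_{(j-1)}+h\,(\partial_{w_j}g)_{(j-1)}\pmod{h(h+c(u_j))}.$$
Since $c(b_i)=0$, the first relation in (5.2) reads $h^{2^e}(h+c(u_j))^{2^e}=0$. Therefore
$$f_*\bigl(h^{2^e-1}g_{(j)}^{2^e}\bigr)=(\partial_{w_j}g)_{(j-1)}^{2^e}.$$
Let $\kappa_1=\prod_jc(\nu_j)^{2^e-1}$. Lemma 5.1 and Proposition 4.3 give
$$\deg\bigl(\kappa_1\Gamma_{(d)}^{2^e}\bigr)=1\quad\text{on }(U_d)_L.\tag{5.3}$$

*Second stage.* On $U_d$ put
$$(z_{l1},\dots,z_{ln})=(\phi_d(X_l),\phi_d(Y_l),b_1,\dots,b_e).$$
For each $l$, and for $i=n,n-1,\dots,1$ in this order, do the following. Replace the current variety $U'$ by $U'[z_{li'}:i'\ne i]$, and replace $z_{li}$ by $z_{li}+\nu$, where $\nu$ is the new tautological class. Let $U$ be the final variety. By (5.1), these steps preserve $z_{l1}\cdots z_{ln}$ over every residue field. This proves (1) and (2).

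By Lemma 4.4, $\det(m_{kl})$ is the value at the classes $c(z_{li})$ of the polynomial
$$\prod_l\frac{M_1(Z_{l1},\dots,Z_{ln})}{Z_{l1}}\cdot\det\bigl(G_k(Z_{l1},\dots,Z_{ln})\bigr).\tag{5.4}$$
Factor $M_1/Z_1=P_1\cdots P_n$, where $P_i$ collects the linear factors whose first variable is $Z_i$. Then $P_i$ involves only $Z_i,\dots,Z_n$. It is monic in $Z_i$, of some degree $d_i\le2^{n-1}-1$.

The step $(l,i)$ replaces $c(z_{li})$ by $c(z_{li})+h$, where $h=c(\nu)$. This does not change the value of $G_k$. Indeed, by invariance, $G_k(\dots,Z_i+T,\dots)-G_k(\dots,Z_i,\dots)$ is divisible by the product of all $T+w$, with $w$ in the span of the other variables. That product vanishes by (5.2).

Attach the factor $h^{2^{n-1}-1-d_i}$ to this step. Its product with the value of $P_i$ is monic in $h$ of degree $2^{n-1}-1$, so it pushes forward to $1$. Let $\kappa$ be the product of $\kappa_1$ and all these factors.

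Pushing $\kappa\det(m_{kl})$ down through the second stage removes $P_1,\dots,P_n$ successively for each $l$. What remains on $U_d$ is $\kappa_1$ times the determinant in (5.4). By Lemma 4.4 this equals $\kappa_1\Gamma_{(d)}^{2^e}$. Now (3) follows from Lemma 5.1 and (5.3). ∎

## 6. Milnor operations and zero-cycles

Keep the notation of Proposition 5.2, and view $z_{l1}$ as a quadratic form on $\mathcal L_{z_{l1}}$. Consider the affine conic bundles
$$C_l=\{(r,v)\in\mathcal O\oplus\mathcal L_{z_{l1}}:\ r^2-z_{l1}(v)=a\},\qquad C=C_1\times_U\dots\times_UC_N.$$
Over each residue field of $C$ we have $az_{l1}=0$ for all $l$. The points at infinity of $C_l$ split $z_{l1}$. So $C_L$ is odd-complete, by Proposition 5.2(2) and Lemma 5.1.

Fix $\alpha\in L$ with $\alpha^2=a$. On $(C_l)_L$ the function $r+\alpha$ has divisor $2D_l$, where $D_l$ is the section $(-\alpha,0)$. It therefore defines a class $t_l\in H^1((C_l)_L)$ with $c(t_l)=[D_l]$. Put $h_l=[D_l]$. The normal bundle of $D_l$ is $\mathcal L_{z_{l1}}$, so
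$$h_l^2=h_l\,c(z_{l1}).\tag{6.1}$$

We write $H^*(U,C)$ and $H^{*,*}(U,C)$ for the cohomology of the cone of $C\to U$, and $\partial$ for the boundary maps.

**Lemma 6.1.** *The class $az_{l1}\in H^2(U)$ has a lift to $H^2(U,C)$ whose base change to $L$ is $\partial t_l$.*

*Proof.* Let $P$ be the permutation module of the étale algebra $K[T]/(T^2-a)$. The sequence
$$0\to\mathbb Z/2\to P\to\mathbb Z/2\to0$$
has connecting map multiplication by $a$. By Shapiro's lemma, $r+T$ defines a class in $H^1(C,P)$. Its image in $H^1(C)$ is $z_{l1}$, because $r+T$ has norm $z_{l1}(v)$.

Use cochain complexes that are functorial in the scheme and exact in the coefficients. Represent $z_{l1}$ by a cocycle on $U$, and lift it to a $P$-valued cochain $\hat z$. Represent the class of $r+T$ by a $P$-valued cocycle $\hat t$ on $C$ with the same image as $\hat z|_C$. Then $(d\hat z,\ \hat z|_C+\hat t)$ is a relative cocycle with values in $\mathbb Z/2$, and it lifts $az_{l1}$.

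Over $L$, evaluation at $\alpha$ is a retraction $P\to\mathbb Z/2$ which sends $\hat t$ to $t_l$. Applying it shows that our cocycle is cohomologous to $(0,t_l)$. ∎

**Proposition 6.2.** *If $a\beta\gamma=0$ in $H^{n+1}(K)$, there are classes $\zeta_1,\dots,\zeta_N\in\mathrm{Ch}^*(C)$, with $\zeta_k$ of codimension $\deg M_k$, such that*
$$(\zeta_k)_L\equiv\sum_lm_{kl}h_l\pmod{\text{classes pulled back from }U_L}.$$

*Proof.* Multiply the lifts of Lemma 6.1 by $z_{l2}\cdots z_{ln}$ and sum over $l$. This gives a class $\delta\in H^{n+1}(U,C)$ with
$$\delta_L=\partial\Bigl(\sum_lt_lz_{l2}\cdots z_{ln}\Bigr).\tag{6.2}$$
By Proposition 5.2(1), the image of $\delta$ in $H^{n+1}(U)$ restricts to $a\beta\gamma=0$ at the generic point. By Theorem A.1 this image comes from $H^{n+1,n}(U)$.

For both $U$ and $C$, the comparison map in weight $n$ is bijective in degree $n$ and injective in degree $n+1$. The long exact sequences of the pair therefore show that $\delta$ comes from a unique class in $H^{n+1,n}(U,C)$. By the same uniqueness over $L$, equation (6.2) holds in motivic cohomology.

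Let $\Theta_k=\prod_{i\in I_k}\mathsf Q_i$, a product of $n$ Milnor operations. Then
$$\Theta_k\delta\in H^{2j+1,j}(U,C),\qquad j=\sum_{i\in I_k}2^i=\deg M_k.$$
Since $H^{2j+1,j}(U)=0$, we can write $\Theta_k\delta=\partial\zeta_k$ with $\zeta_k\in\mathrm{Ch}^j(C)$.

The operation $\Theta_k$ commutes with $\partial$ and with base change. So modulo pullbacks from $U_L$, the class $(\zeta_k)_L$ equals
$$\sum_l\Theta_k(t_lz_{l2}\cdots z_{ln})=\sum_lM_k\bigl(h_l,c(z_{l2}),\dots,c(z_{ln})\bigr).$$
Here we used Lemma A.2. By (6.1), $h_l^{2^i}=h_l\,c(z_{l1})^{2^i-1}$. Hence the $l$th summand is $m_{kl}h_l$. ∎

**Corollary 6.3.** *If $a\beta\gamma=0$ and (G) holds, then $C$ has a closed point of odd degree over $K$.*

*Proof.* The class $\zeta=\kappa\zeta_1\cdots\zeta_N$ is a zero-cycle class on $C$. Expand $\zeta_L$ using Proposition 6.2. A term which does not involve some $h_l$ is pulled back from the product of the other $N-1$ conic bundles, and vanishes for dimension reasons. Since the permanent and the determinant agree modulo $2$,
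$$\zeta_L=\kappa\det(m_{kl})\,h_1\cdots h_N.$$
The product $h_1\cdots h_N$ is the class of a section of $C_L\to U_L$. So $\zeta_L$ has odd degree by Proposition 5.2(3). Base change preserves the degree of a cycle, so any cycle representing $\zeta$ has odd degree over $K$. ∎

## 7. Annihilators of symbols

It remains to remove the hypothesis (G).

**Lemma 7.1.** *Let $F$ be infinite, and let $a,b_i,x_l,y_l\in F^\times$ satisfy $a\beta\gamma=0$. There are a smooth geometrically integral $F$-variety $X$, a point of $X(F)$, and classes in $H^1(X)$ specializing to the given ones at that point, with the following properties. Over $K=F(X)$ these classes satisfy $a\beta\gamma=0$, and (G) holds for some extension $L/K$.*

*Proof.* The given classes define a homomorphism from the absolute Galois group of $F$ to $G=(\mathbb Z/2)^{1+e+2N}$. Regard $a,b_i,x_l,y_l$ as the coordinate characters of $G$, and put $u=a\beta\gamma\in H^{e+3}(G)$.

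The homomorphism factors through a finite group $G_1\to G$ on which $u$ vanishes. The class $u$ also vanishes on $G_2=\ker a$. In degrees at least two, the cohomology of a free profinite product is the sum of the cohomologies of its factors [NSW, §4.1]. So $u$ vanishes on the free product of $G_1$ and $G_2$, and hence on some finite quotient $G'$ of it which maps to $G$.

Let $X$ be the quotient by $G'$ of the free locus in a faithful representation over $F$. Every $G'$-torsor over an infinite extension of $F$ is a fibre of the standard torsor over $X$ [GMS, Part I, §5]. The characters of $G$ give classes in $H^1(X)$ with $a\beta\gamma=0$. The map $G_1\to G'$ provides the required $F$-point.

Let $F_1$ be the rational function field over $F(\sqrt{-1})$ in $e+2N$ variables. The map $G_2\to G'$ provides an $F_1$-point of $X$ at which $a$ is trivial and $b_i,x_l,y_l$ are the classes of the variables. Lift this point to the double cover of $X_{F_1}$ defined by $a$. Let $L$ be the function field of the component containing the lift.

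A regular system of parameters at the lifted point, followed by the variables of $F_1$, defines a valuation on $L$. The values of $b_i,x_l,y_l$ are linearly independent modulo $2$. If $L'/L$ has odd degree, this valuation has an extension to $L'$ of odd ramification index. Let $A$ be its value group. The values remain independent in $A/2$.

The valuation induces a ring homomorphism
$$H^*(L')=K_*^M(L')/2\longrightarrow\Lambda^*(A/2).$$
Modulo the values of the $b_i$, the image of $\gamma$ is a bivector of rank $2N$. So it is not a sum of $N-1$ decomposable bivectors. This proves (G). ∎

*Proof of Theorem 1.3.* By a limit argument we may assume that $F$ has no proper extensions of odd degree. In particular $F$ is infinite. Write $\pi=a\beta$, and let $K$ be as in Lemma 7.1.

By Corollary 6.3, the variety $C$ has a point over an extension $K'/K$ of odd degree. Over $K'$, Proposition 5.2(1) writes $\gamma$ as a sum of
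$$N+d=2^{N+1}-N-2$$
symbols $\gamma_l$ and $\gamma_j'$. They satisfy $\pi\gamma_l=az_{l1}\cdots z_{ln}=0$ and $\pi\gamma_j'=0$.

The $F$-point of $X$ gives a chain of discrete valuations leading from $K$ to $F$. Extend it to $K'$ so that all residue degrees are odd. The last residue field is then $F$. Milnor's specialization maps [Mi] compose to a ring homomorphism $H^*(K')\to H^*(F)$. It sends symbols to symbols, and it sends $\pi$ and $\gamma$ to the given classes. Applying it to the decomposition above finishes the proof. ∎

*Proof of Theorem 1.4.* For a symbol of degree zero both statements are classical, so let $\pi$ have positive degree. We denote a Pfister form and its symbol by the same letter.

(1) Let $\gamma$ be a sum of $N$ symbols, and put $M=2^{N+1}-N-2$. Consider the torus with coordinates $u_1,v_1,\dots,u_M,v_M$. Over it, form the fibre product $X$ of the $M$ Pfister quadrics of $\pi u_jv_j$ and a Severi–Brauer scheme of $\gamma+\sum_ju_jv_j$. This is a smooth $F$-variety.

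The class $\pi\gamma$ vanishes over every residue field of $X$. Restriction along an extension of odd degree is injective. So $\pi\gamma$ vanishes over $E$ whenever $X_E$ has a closed point of odd degree. The converse is Theorem 1.3.

(2) We may assume that $\pi$ is anisotropic. The vanishing of $e_s(\pi\otimes q)$ shows that $\dim q=2m$ is even. The vanishing of $e_{s+1}(\pi\otimes q)$ shows that the signed discriminant of $q$ is a similarity factor of $\pi$. Multiplying one diagonal entry of $q$ by it, we may assume $q\in I^2(F)$ without changing $\pi\otimes q$.

Now $\gamma=e_2(q)$ is a sum of at most $m-1$ symbols, and $\pi\gamma=e_{s+2}(\pi\otimes q)=0$. After an extension of odd degree, Theorem 1.3 gives $\gamma=\sum_ju_jv_j$ with fewer than $2^m$ terms, such that each $\pi\otimes\langle\!\langle u_j,v_j\rangle\!\rangle$ is hyperbolic. The Witt class
$$q'=q-\sum_j\langle\!\langle u_j,v_j\rangle\!\rangle$$
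lies in $I^3$ and is represented by a form of dimension at most $2m+2^{m+2}$. Since $\pi\otimes q=\pi\otimes q'$ in the Witt ring, we get
$$\mathrm{Pf}_{s+3}(\pi\otimes q)\le\mathrm{Pf}_3(q').$$
The right-hand side is bounded in terms of $m$ and the characteristic [BRV]. ∎

## A. Motivic cohomology

Let $U$ be smooth over a field of characteristic different from $2$. Recall that $H^{2j,j}(U)=\mathrm{Ch}^j(U)$ and $H^{2j+1,j}(U)=0$. The following statement is the Beilinson–Lichtenbaum form of Voevodsky's theorem [V1], combined with the Bloch–Ogus theorem.

**Theorem A.1.** *The map $H^{i,j}(U)\to H^i(U)$ is bijective for $i\le j$. For $i=j+1$ it is injective, and its image consists of the classes vanishing at the generic points of $U$.*

The Milnor operation $\mathsf Q_i$ is a stable operation of bidegree $(2^{i+1}-1,\,2^i-1)$, compatible with extension of the base field [V2], [HKØ]. It vanishes on Chow groups for degree reasons. For $z\in H^{1,1}(U)=H^1(U)$ one has $\mathsf Q_i(z)=c(z)^{2^i}$, by the computation for $B\mu_2$ in [V2]. If $-1$ is a square, $\mathsf Q_i$ is a derivation.

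**Lemma A.2.** *Suppose $-1$ is a square. If $|I|=n$ and $z_1,\dots,z_n\in H^{1,1}(U)$, then*
$$\Bigl(\prod_{i\in I}\mathsf Q_i\Bigr)(z_1\cdots z_n)=\det\bigl(c(z_j)^{2^i}\bigr)_{i\in I,\ 1\le j\le n}.$$

*Proof.* Expand by the Leibniz rule. A term in which two operations act on the same factor vanishes. The remaining terms are indexed by the bijections $I\to\{1,\dots,n\}$. ∎
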